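\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rsa}{\rightsquigarrow}

\begin{document}
\title{A short proof that the stronger type wins\\ in the multitype contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two species with equal death rates and birth rates $\lambda_1>\lambda_2$ compete for the sites of $\Z^d$, with $\lambda_1$ supercritical. Mountford, Barrios Pantoja and Valesin proved that a single type 1 individual can survive, that type 2 is then expelled from a linearly growing ball, and that complete convergence holds. We give a short proof of these results, for every dimension and range. We show that the probability of finding type 2 at a space-time point satisfies a mean value inequality for a random walk with i.i.d.\ steps, whose drift can be pointed in any direction. One Chernoff bound then controls the first entrance of type 2 into a cone.
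\end{abstract}

\section{Introduction}

Neuhauser's \emph{multitype contact process} \cite{N} is the Markov process $(\xi_t)_{t\ge0}$ on $\{0,1,2\}^{\Z^d}$ in which the state of a site $x$ makes the transitions
\[
i\to0\ \text{ at rate }1,\qquad 0\to i\ \text{ at rate }\lambda_i\cdot\#\{y:\ 0<\|x-y\|\le R,\ \xi(y)=i\},\qquad i=1,2.
\]
Here $\lambda_1,\lambda_2\ge0$, $R\in\N=\{1,2,\dots\}$, and $\|\cdot\|$ is the $\ell^1$ norm. State $0$ stands for an empty site and state $i$ for an individual of type $i$. The two types interact only by competing for empty sites.

A type that is alone evolves as Harris' contact process \cite{H}, whose critical birth rate we denote by $\lambda_c=\lambda_c(d,R)$. Let $\bar\mu_i$ be the limit law of the process started with type $i$ at every site, and let $\delta_{\underline0}$ be the point mass on the empty configuration. Survival of type $i$ is the event
\[
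\cS_i=\{\text{for every $t\ge0$ there is $x$ with }\xi_t(x)=i\}.
\]

When $\lambda_1=\lambda_2$ and $d=1$, finitely many 1's with infinitely many 2's on both sides die out \cite{AMP,V}. Any advantage in the birth rate changes this, as Mountford, Barrios Pantoja and Valesin \cite{MBV} showed. Our purpose is to give a simpler proof of their two theorems.

\begin{theorem}\label{thm:main}
Let $d,R\ge1$ and $\lambda_1>\max(\lambda_2,\lambda_c)$.
\begin{enumerate}
\item If $\xi_0$ contains a 1, then $\P(\cS_1)>0$.
\item There is $\alpha>0$ such that, for every $\xi_0$, almost surely on $\cS_1$ there is $t_0$ with
\begin{equation}\label{eq:ball}
\xi_t(x)\ne2\quad\text{whenever }t\ge t_0\text{ and }\|x\|\le\alpha t.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cc}
Let $\lambda_1>\lambda_2$. For every $\xi_0$, the law of $\xi_t$ converges weakly as $t\to\infty$ to
\[
\P(\cS_1)\,\bar\mu_1+\P(\cS_1^c\cap\cS_2)\,\bar\mu_2+\P(\cS_1^c\cap\cS_2^c)\,\delta_{\underline0}.
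\]
The extremal stationary laws are $\bar\mu_1$, $\bar\mu_2$ and $\delta_{\underline0}$.
\end{theorem}

Before \cite{MBV}, Neuhauser \cite{N} had proved convergence to $\bar\mu_1$ from translation invariant initial laws containing 1's. Durrett and Neuhauser \cite{DN} removed translation invariance by steering dual paths inside a block construction. Cox and Schinazi \cite{CS} proved Theorem \ref{thm:cc} for $R=1$ and $\lambda_2>\lambda_c$; their statement does not assert that $\P(\cS_1)$ is positive and gives no speed.

The proof in \cite{MBV} has three layers. First, it builds a piece of dual path with a drift, using two successive sequences of stopping times. Second, it joins such pieces, changing the drift according to the current position, and proves by a multiscale argument that the resulting chain hits a small target. Third, it carries out an induction over growing space-time regions. Our argument differs in two ways.

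\emph{We average instead of building a long path.} Looking back from a point in state 2, we test ancestors one after another until we find one connected to time 0. That ancestor is also in state 2. The expected number of tests is exactly one, so the union bound over the tests is an average. For $u(x,t)=\P(\xi_t(x)=2)$ it reads
\[
u(x,t)\le\E\,u(x+X,t-N),
\]
where $(X,N)$ has a fixed law. A single choice, made at the first test, gives $X$ a nonzero mean.

\emph{We look at the first entrance of a 2 into a cone.} The inequality remains true when we add the requirement that no 2 has entered the cone earlier. The target of the walk is then the cone itself, which has linear width. A walk with constant drift hits it, by the Chernoff bound. This replaces the second and third layers.

Several ingredients are borrowed. Ancestors and their renewal times come from \cite{N}, and are related to Kuczek's break points \cite{K}. Steering with the arrows reserved for the stronger type comes from \cite{DN,MBV}. The idea of obtaining a drift from two distant ancestors and Harris' inequality is from \cite{MBV}, as is the reduction to a large initial ball of 1's. We prove everything we need about the multitype process, and quote only standard facts about the one-type process.

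The results depend on each other as follows:
\[
\text{Proposition \ref{prop:mean}}\ \Longrightarrow\ \text{Proposition \ref{prop:cone}}\ \Longrightarrow\ \text{Lemma \ref{lem:seed}}\ \Longrightarrow\ \text{Theorems \ref{thm:main} and \ref{thm:cc}}.
\]
Section \ref{s:prelim} sets up the graphical construction. Section \ref{s:thms} deduces the theorems from the cone estimate, Proposition \ref{prop:cone}. Section \ref{s:walk} deduces that estimate from the mean value inequality, Proposition \ref{prop:mean}, which is proved in Section \ref{s:trials}.

\section{Preliminaries on the graphical construction}\label{s:prelim}

We write $B(r)=\{x\in\Z^d:\|x\|\le r\}$ and $\E[Z;A]=\E[Z\mathbf 1_A]$.

\subsection{One type}

Take independent Poisson processes on the whole time axis $\R$: \emph{death marks} at rate 1 at each site, and \emph{arrows} from $y$ to $x$ at rate $\lambda$ whenever $0<\|x-y\|\le R$. A \emph{chain} is a trajectory that moves forward in time and jumps only along arrows. A \emph{path} is a chain that meets no death mark. The contact process started from $A\subseteq\Z^d$ is the set $\zeta^A_t$ of sites reached at time $t$ by paths from $A\times\{0\}$. Let $T^A$ be its extinction time. Reversing time and the arrows preserves the law of the marks.

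The expected number of chains from $(0,0)$ to time $t$ with successive jumps $z_1,\dots,z_j$ is $(\lambda t)^j/j!$. Summing over the jumps gives
\begin{equation}\label{eq:growth}
\E\Big[\sum_{y\in\zeta_t^{\{0\}}}e^{\|y\|}\Big]\le e^{bt},\qquad b=\lambda\sum_{0<\|z\|\le R}e^{\|z\|}.
\end{equation}
The same count shows that almost surely only finitely many chains lead from a given time $s$ to a given point $(x,t)$. We call this \emph{finite speed of propagation}.

We use the following classical facts.
\begin{itemize}
\item[(C1)] The law of $\zeta^{\Z^d}_t$ decreases stochastically to a stationary law $\bar\mu$. If $\lambda\le\lambda_c$, then $\bar\mu=\delta_\varnothing$. If $\lambda>\lambda_c$, then $\bar\mu$ is carried by infinite sets and $\rho:=\P(T^{\{0\}}=\infty)>0$.
\item[(C2)] For every $A$, the law of $\zeta^A_t$ converges to $\P(T^A=\infty)\bar\mu+\P(T^A<\infty)\delta_\varnothing$. If $A$ is infinite, then $T^A=\infty$ almost surely.
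\item[(C3)] If $\lambda>\lambda_c$, there are $c,C>0$ with $\P(t<T^{\{0\}}<\infty)\le Ce^{-ct}$ for all $t$.
\item[(C4)] If $\lambda>\lambda_c$, then $\P(T^{\{x,y\}}<\infty)\ge(1-\rho)^2$ for all $x,y$, by Harris' correlation inequality.
\end{itemize}
See \cite[Part I]{L}, where (C2) and (C3) are Theorems 2.27 and 2.30. They are written there for $R=1$ and rest on the block construction of \cite{BG}, extended to finite range in \cite{BGray}. All four facts are also used, for general $R$, in \cite{MBV}.

\subsection{Two types}

For $\lambda_1>\lambda_2$ we use death marks, \emph{basic arrows} at rate $\lambda_2$, and \emph{selective arrows} at rate $\lambda_1-\lambda_2$. A death mark empties its site. A basic arrow from $y$ to an empty site $x$ copies the state of $y$ to $x$. A selective arrow does so only if $y$ is in state 1. Arrows into occupied sites have no effect. By finite speed of propagation, $\xi_t(x)$ is obtained from $\xi_s$ by applying finitely many of these rules. Let $\cF_t$ be generated by the marks in the time interval $[0,t]$.

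A \emph{basic path} uses only basic arrows, and a \emph{selective path} may use both kinds. We write $(y,s)\rsa(x,t)$ if a basic path joins these points. Let $\zeta^1_t$ and $\zeta^2_t$ be the sets of sites reached at time $t$ from $\Z^d\times\{0\}$ by selective and by basic paths, respectively. Thus $\zeta^i$ is a contact process of rate $\lambda_i$ started from $\Z^d$.

We order the states by $2\prec0\prec1$, and configurations site by site. Monotonicity for this order is known; see \cite{B,S}.

\begin{lemma}\label{lem:basic}
Let $s\le t$.
\begin{itemize}
\item[(a)] If $\xi_s(y)\ne0$ and $(y,s)\rsa(x,t)$, then $\xi_t(x)\ne0$.
\item[(b)] If $\xi_t(x)=2$, then $(y,s)\rsa(x,t)$ for some $y$ with $\xi_s(y)=2$. If $\xi_t(x)\neq0$, then $x\in\zeta^1_t$.
\item[(c)] A selective path that starts in state 1 and contains no point in state 2 ends in state 1.
\item[(d)] Raising $\xi_s$, adding selective arrows, or turning basic arrows into selective ones can only raise $\xi_t$.
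\end{itemize}
\end{lemma}

\begin{proof}
For (a) and (c), follow the path one jump at a time. For (b), trace the line of parents back from $(x,t)$. For (d), note that an arrow from a site in state $p'$ changes the state $p$ of its target to $\phi(p,p')$, where $\phi(p,p')=p$ for $p\ne0$ and
\[
\phi(0,p')=p'\quad\text{(basic)},\qquad \phi(0,p')=\max\nolimits_\prec(0,p')\quad\text{(selective)}.
\]
Both maps are nondecreasing in each variable, since 2 and 1 are the extreme states. The selective map dominates both the basic map and $p$. Death marks also preserve the order, so (d) follows by induction over the marks.
\end{proof}

\section{Proof of the two theorems}\label{s:thms}

Given $\beta>0$, define the first time a 2 is seen in the cone of slope $\beta$:
\[
\tau=\inf\{t\ge0:\ \xi_t(x)=2\text{ for some }x\in B(\beta t)\}.
\]
By right-continuity, the infimum is attained when it is finite. The key estimate is the following.

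\begin{proposition}\label{prop:cone}
Let $\lambda_1>\lambda_2>\lambda_c$. There are $\beta,c,C>0$ such that, for every $\xi_0$ without empty sites,
\[
\P(t-1<\tau\le t)\le Ce^{-ct},\qquad t\in\N.
\]
\end{proposition}

We prove it in Sections \ref{s:walk} and \ref{s:trials}. Here we draw its consequences.

\begin{lemma}\label{lem:seed}
Let $\lambda_1>\max(\lambda_2,\lambda_c)$. There is $\beta>0$ with the following property. For every $\varepsilon>0$ there is $m$ such that, whenever $\xi_0\equiv1$ on $B(m)$,
\begin{itemize}
\item[(i)] $\P(\tau=\infty)\ge1-\varepsilon$;
\item[(ii)] $\P(\cS_1)\ge1-\varepsilon$;
\item[(iii)] $\liminf_{t\to\infty}\P(\xi_t(x)=1)\ge\bar\mu_1\{\xi:\xi(x)=1\}-\varepsilon$ for every $x$.
\end{itemize}
\end{lemma}

\begin{proof}
The events involved are increasing for $\prec$. By Lemma \ref{lem:basic}(d), we may therefore raise $\lambda_2$ into $(\lambda_c,\lambda_1)$ and assume that $\xi_0\equiv2$ outside $B(m)$. Take $\beta$ from Proposition \ref{prop:cone}.

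(i) Choose $t_1$ so that $\P(t_1<\tau<\infty)\le\varepsilon/2$ for all $m$. The event $\{\tau\le t_1\}$ requires a basic path from $B(m)^c\times\{0\}$ to $B(\beta t_1)\times[0,t_1]$. By finite speed of propagation, this has probability at most $\varepsilon/2$ for large $m$.

(ii) Since $\xi_0$ has no empty site, Lemma \ref{lem:basic}(a) gives
\begin{equation}\label{eq:ones}
\xi_t\equiv1\text{ on }\zeta^2_t\cap B(\beta t)\text{ for all $t$, on the event }\{\tau=\infty\}.
\end{equation}
By (C1), this set is nonempty with probability tending to 1. The events $\{\xi_t\text{ contains a }1\}$ decrease to $\cS_1$, so (ii) follows from (i).

(iii) Fix $r>0$. Let $p_r$ be the probability that $x$ is occupied at time $r$ in a contact process of rate $\lambda_1$ whose initial occupied set is drawn from $\bar\mu_2$. By (C1), with probability at least $p_r$ a selective path leads from $\zeta^2_{t-r}\times\{t-r\}$ to $(x,t)$. With probability tending to 1 as $t\to\infty$, all selective paths from time $t-r$ to $(x,t)$ stay in $B(\beta(t-r))$. If both events occur and $\tau=\infty$, then $\xi_t(x)=1$, by \eqref{eq:ones} and Lemma \ref{lem:basic}(c). Hence $\liminf_t\P(\xi_t(x)=1)\ge p_r-\varepsilon$. Finally, $p_r\to\bar\mu_1\{\xi:\xi(x)=1\}$ as $r\to\infty$, by (C1) and (C2).
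\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $\varepsilon\in(0,1)$ and take $\beta,m$ from Lemma \ref{lem:seed}. Let $\sigma$ be the first integer time at which the 1's fill a translate of $B(m)$.

Suppose that $\xi_n(z)=1$. Then the 1's fill $z+B(m)$ at time $n+1$ with conditional probability at least some $\delta=\delta(m)>0$. Indeed, it suffices that the other sites of this ball receive death marks, that arrows then spread from $z$ along a spanning tree of the ball, and that no other mark acts on the ball. So $\P(\sigma<\infty)>0$ if $\xi_0$ contains a 1, and $\P(\cS_1\cap\{\sigma>n\})\le(1-\delta)^n$. Using also the Markov property at $\sigma$ and Lemma \ref{lem:seed}(ii), we get
\begin{equation}\label{eq:sigma}
\P(\cS_1\cap\{\sigma=\infty\})=0,\qquad \P(\cS_1^c\cap\{\sigma<\infty\})\le\varepsilon\,\P(\sigma<\infty).
\end{equation}
The second relation proves part 1.

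By Lemma \ref{lem:seed}(i), given $\sigma<\infty$, with probability at least $1-\varepsilon$ there is $z$ such that the cone $\{(x,t):\|x-z\|\le\beta(t-\sigma)\}$ contains no 2. This implies \eqref{eq:ball} with $\alpha=\beta/2$ and some $t_0$. By \eqref{eq:sigma}, the probability that $\cS_1$ occurs and no such $t_0$ exists is at most $\varepsilon$. Since $\alpha$ does not depend on $\varepsilon$, part 2 follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cc}]
If $\lambda_1\le\lambda_c$, the three measures coincide, and the claim follows from (C1) and Lemma \ref{lem:basic}(b). Assume that $\lambda_1>\lambda_c$, and let $\varepsilon,m,\sigma$ be as above. Let $f$ depend on $k$ sites, with $|f|\le1$, and put $g=f-\int f\,d\bar\mu_1$.

Suppose first that the 1's initially fill a translate of $B(m)$. By Lemma \ref{lem:basic}(b), the probability that $\xi_t$ and the indicator of $\zeta^1_t$ differ at $x$ equals $\P(x\in\zeta^1_t)-\P(\xi_t(x)=1)$. Its limit superior is at most $\varepsilon$ by Lemma \ref{lem:seed}(iii). Hence $\limsup_t|\E g(\xi_t)|\le2k\varepsilon$.

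For general $\xi_0$, the Markov property at $\sigma$ and Fatou's lemma now give $\limsup_t|\E[g(\xi_t);\sigma<\infty]|\le2k\varepsilon$. By \eqref{eq:sigma}, replacing $\{\sigma<\infty\}$ by $\cS_1$ costs at most $2\varepsilon$. Since $\varepsilon$ is arbitrary,
\[
\E[f(\xi_t);\cS_1]\longrightarrow\P(\cS_1)\int f\,d\bar\mu_1.
\]
From the first integer time without 1's, the process is a contact process of rate $\lambda_2$. The Markov property and (C2) yield
\[
\E[f(\xi_t);\cS_1^c]\longrightarrow\P(\cS_1^c\cap\cS_2)\int f\,d\bar\mu_2+\P(\cS_1^c\cap\cS_2^c)f(\underline0).
\]
This proves the convergence. Integrating over $\xi_0$ shows that every stationary law is a mixture of $\bar\mu_1,\bar\mu_2,\delta_{\underline0}$. These three are stationary, and any two are equal or mutually singular, so they are exactly the extremal ones.
\end{proof}

\section{A mean value inequality, and steering with constant drift}\label{s:walk}

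From now on, $\lambda_1>\lambda_2>\lambda_c$.

\begin{proposition}\label{prop:mean}
There are $a,\theta,M>0$ such that, for every $v\in\R^d$ with $\|v\|\le a$, there is a random vector $(X,N)\in\Z^d\times\N$ with the following properties.
\begin{itemize}
\item[(1)] $\E\,e^{\theta(\|X\|+N)}\le M$.
\item[(2)] Let $\xi_0$ have no empty site, and let $G_1\supseteq G_2\supseteq\cdots$ be events with $G_s\in\cF_s$. Define $u$ on $\Z^d\times\Z$ by $u(x,s)=\P(G_s\cap\{\xi_s(x)=2\})$ for $s\ge1$, and $u(x,s)=1$ for $s\le0$. Then
\begin{equation}\label{eq:mean}
u(x,s)\le\E\,u(x+X,s-N)\qquad\text{for all }(x,s)\in\Z^d\times\Z.
\end{equation}
\item[(3)] $\E X=v$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
Put $\nu=M/\theta$, so that $1\le\E N\le\nu$ for every $v$, and let $\beta=a/(4\nu)$. It suffices to treat integers $t\ge12\nu$. Fix such a $t$, and define $u$ using the events $G_s=\{\tau>\min(s,t-1)\}$. Then $u\le1$, and
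\begin{equation}\label{eq:zero}
u(z,s)=0\qquad\text{if }1\le s\le t-1\text{ and }\|z\|\le\beta s.
\end{equation}
If $t-1<\tau\le t$, some site of $B(\beta t)$ holds a 2 at time $\tau$. By the strong Markov property, that individual is still alive at time $t$ with probability at least $e^{-1}$. Therefore
\begin{equation}\label{eq:union}
\P(t-1<\tau\le t)\le e\sum_{x\in B(\beta t)}u(x,t).
\end{equation}

Fix $x\in B(\beta t)$. Let $k=\lceil t/(4\nu)\rceil$ and $v=-x/k$, so that $\|v\|\le a$. Let $(S,T)$ be the sum of $k$ independent copies of the corresponding vector $(X,N)$. Then
\[
\E[x+S]=0,\qquad \E T\le k\nu\le t/3,\qquad T\ge1.
\]
Applying \eqref{eq:mean} $k$ times and then \eqref{eq:zero}, we obtain
\[
u(x,t)\le\E\,u(x+S,t-T)\le\P(T>t/2)+\P(\|x+S\|>\beta t/2).
\]
In each of the last two events, some coordinate of $(S,T)$ deviates from its mean by at least a fixed multiple of $t$. There are $k\le t$ summands, and the bound in (1) is uniform in $v$. So Chernoff's bound gives $u(x,t)\le Ce^{-ct}$, with constants independent of $x$, $t$ and $\xi_0$. The sum in \eqref{eq:union} has $O(t^d)$ terms, and the proposition follows.
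\end{proof}

\section{Ancestors and trials: proof of Proposition \ref{prop:mean}}\label{s:trials}

Properties (1) and (2) are preserved under mixtures of laws, and the $\ell^1$ ball is the convex hull of its vertices. It is therefore enough to treat $v=aw$, where $w$ is one of the $2d$ unit vectors of $\Z^d$. We fix $w$, and an integer $L\ge1$ to be chosen at the end.

\subsection{Ancestors and protection}

\begin{definition}
For $s<t$, the point $(y,s)$ \emph{protects} $(x,t)$ if the dynamics started at time $s$ from any configuration with a 1 at $y$ produces a 1 at $(x,t)$.
\end{definition}

This depends only on the marks between times $s$ and $t$. Protecting points can be found as follows. At time $s$, put an individual at every site and label it by its position. Run the dynamics without the selective arrows, letting children inherit labels. Then $(x,t)$ is occupied if and only if some basic path reaches it from time $s$. In that case its label $y$ is called its \emph{ancestor} at time $s$, and $(y,s)\rsa(x,t)$.

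\begin{lemma}\label{lem:anc}
If $y$ is the ancestor of $(x,t)$ at time $s$, then $(y,s)$ protects $(x,t)$.
\end{lemma}

\begin{proof}
Regard the label $y$ as type 1 and all other labels as type 2. We obtain the two-type dynamics without selective arrows, started from the lowest configuration with a 1 at $y$, and it has a 1 at $(x,t)$. Now apply Lemma \ref{lem:basic}(d).
\end{proof}

We explore backwards from $(0,0)$, and refer to time $-n$ as \emph{depth} $n$. For integers $n\ge k\ge0$, let
\[
D_n(y,k)=\{z:(z,-n)\rsa(y,-k)\},\qquad D_n=D_n(0,0).
\]
Let $\cG_n$ be generated by the marks in the time interval $(-n,0]$. By time reversal, $(D_{k+j}(y,k))_{j\ge0}$ is a contact process of rate $\lambda_2$ started from $\{y\}$, observed at integer times and independent of $\cG_k$. Below, $b$, $\rho$ and $T^A$ refer to the rate $\lambda_2$.

Selective arrows allow two distinct sites to protect the same point. Consider the event
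\[
\cE=\big\{D_1=\{Lw,-Lw\},\text{ and both $(Lw,-1)$ and $(-Lw,-1)$ protect }(0,0)\big\}\in\cG_1.
\]
The next lemma is the only place in this section where $\lambda_1$ must be strictly larger than $\lambda_2$.

\begin{lemma}\label{lem:E}
$\P(\cE)>0$.
\end{lemma}

\begin{proof}
Let $I=\{jw:|j|\le L\}$. With positive probability, the death marks in $I$ and the arrows into $I$ during the time interval $(-1,0]$ are exactly the following, in chronological order:
\begin{itemize}
\item one death mark at each site $jw$ with $|j|<L$;
\item basic arrows $Lw\to(L-1)w\to\dots\to w$, and then $-Lw\to-(L-1)w\to\dots\to-w$;
\item a selective arrow $-w\to0$, then a basic arrow $w\to0$, then a basic arrow $-w\to0$.
\end{itemize}
In this case $D_1=\{Lw,-Lw\}$. Just before the last three arrows, the origin is empty and the sites $\pm w$ carry the states that $\pm Lw$ had at time $-1$. If $-w$ is in state 1, the selective arrow puts a 1 at the origin. If $-w$ is not in state 1 but $w$ is, the selective arrow does nothing and the next arrow puts a 1 at the origin. So both points protect $(0,0)$.
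\end{proof}

For $n\ge1$ with $D_n\ne\varnothing$, let $Y_n$ be the ancestor of $(0,0)$ at depth $n$, with one exception:
\[
\text{on $\cE$, we set }Y_1=Lw.
\]
In all cases $Y_n$ is $\cG_n$-measurable, $Y_n\in D_n$, and $(Y_n,-n)$ protects $(0,0)$.

\subsection{Trials and the law of the step}

We make a sequence of \emph{trials}. The first is made at depth 1, provided that $D_1\ne\varnothing$. A trial at depth $n$ \emph{succeeds} if $D_k(Y_n,n)\ne\varnothing$ for all $k>n$. Otherwise it \emph{fails} at the first depth $k$ with $D_k(Y_n,n)=\varnothing$. If $D_k\neq\varnothing$, the next trial is then made at depth $k$; if not, we stop.

Let $A_n\in\cG_n$ be the event that a trial is made at depth $n$. Given $\cG_n$, on $A_n$, the further depth needed for this trial to fail is distributed as $\lceil T^{\{0\}}\rceil$. In particular, the trial succeeds with probability $\rho$. By (C3) and dominated convergence, we can fix $\gamma>0$ with
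\[
q:=\E\big[e^{\gamma\lceil T^{\{0\}}\rceil};T^{\{0\}}<\infty\big]<1,
\]
because this expectation tends to $1-\rho$ as $\gamma\downarrow0$. Put $K=e^\gamma/(1-q)$.

\begin{lemma}\label{lem:trials}
Almost surely,
\begin{align}
\sum_{n\ge1}e^{\gamma n}\,\P(A_n\mid\cG_1)&\le K,\label{eq:tail}\\
\rho\sum_{n\ge1}\P(A_n\mid\cG_1)&=\P(D_n\ne\varnothing\text{ for all }n\mid\cG_1).\label{eq:mass}
\end{align}
\end{lemma}

\begin{proof}
Let $N_j$ be the depth of the $j$th trial, or $\infty$ if there is none. By induction, $\E[e^{\gamma N_j};N_j<\infty\mid\cG_1]\le e^\gamma q^{j-1}$. Summing over $j$ gives \eqref{eq:tail}. In particular, there are finitely many trials.

At most one trial succeeds, so the left side of \eqref{eq:mass} is the conditional probability of a success. A success implies that all the sets $D_n$ are nonempty. Conversely, if they are all nonempty, every failure is followed by a new trial, so the last trial succeeds.
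\end{proof}

Taking expectations in \eqref{eq:mass} gives $\sum_n\P(A_n)=1$. We may therefore define the law of $(X,N)$ by
\begin{equation}\label{eq:law}
\P(X=y,\,N=n)=\P(A_n\cap\{Y_n=y\}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:mean}(1)]
For $\theta\in(0,1)$, H\"older's inequality, \eqref{eq:growth} and \eqref{eq:tail} give
\begin{equation}\label{eq:holder}
\E[e^{\theta\|Y_n\|};A_n]\le\E\Big[\sum_{y\in D_n}e^{\|y\|}\Big]^{\theta}\,\P(A_n)^{1-\theta}\le e^{\theta bn}(Ke^{-\gamma n})^{1-\theta}.
\end{equation}
Fix $\theta$ so small that $\theta(b+1)<(1-\theta)\gamma$. Then (1) holds with
\[
M=\sum_{n\ge1}e^{\theta(b+1)n}(Ke^{-\gamma n})^{1-\theta}<\infty.
\]
Neither $\theta$ nor $M$ depends on $L$ or $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mean}(2)]
For $s\le0$, both sides of \eqref{eq:mean} equal 1. Let $s\ge1$, and run the trials from $(x,s)$ instead of $(0,0)$, measuring positions relative to $x$. Depth $n$ now means time $s-n$.

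Suppose that $\xi_s(x)=2$. By Lemma \ref{lem:basic}(b), the sets $D_1,\dots,D_s$ are nonempty. Let $n$ be the largest depth in $\{1,\dots,s\}$ at which a trial is made. This trial has not failed by depth $s$, since otherwise a later one would have been made. So a basic path leads from time 0 to the point $(x+Y_n,s-n)$. As $\xi_0$ has no empty site, this point is occupied. It protects $(x,s)$, so it is not in state 1. Hence it is in state 2. We have shown that
\[
\{\xi_s(x)=2\}\subseteq\bigcup_{n=1}^s\ \bigcup_{y\in\Z^d}A_n\cap\{Y_n=y\}\cap\{\xi_{s-n}(x+y)=2\}.
\]
The event $A_n\cap\{Y_n=y\}$ depends on the marks in $(s-n,s]$, so it is independent of $\cF_{s-n}$. Intersect with $G_s$, and use $G_s\subseteq G_{s-n}$ for $n<s$ and $u(\cdot,0)=1$ for $n=s$. The union bound gives
\[
u(x,s)\le\sum_{n=1}^s\sum_{y}\P(A_n\cap\{Y_n=y\})\,u(x+y,s-n)\le\E\,u(x+X,s-N).\qedhere
\]
\end{proof}

\subsection{The drift}

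\begin{proof}[Proof of Proposition \ref{prop:mean}(3)]
By \eqref{eq:law}, $\E X=\sum_n\E[Y_n;A_n]$. The construction commutes with permutations and reflections of the coordinates, applied to the marks and to $w$. Hence $\E X=aw$ for a real number $a$ that does not depend on $w$. It remains to choose $L$ so that $a>0$.

The event $\cE$ is invariant under the reflection $x\mapsto-x$, and on $\cE^c$ the trials use only ancestors, whose definition is symmetric. So $\E[Y_n;A_n\cap\cE^c]=0$ for all $n$, and
\begin{equation}\label{eq:a}
a=\P(\cE)\Big(L+\sum_{n\ge2}\E[Y_n\cdot w;A_n\mid\cE]\Big).
\end{equation}

On $\cE$ we have $D_1=\{Lw,-Lw\}$. By \eqref{eq:mass} and (C4),
\[
\rho\sum_{n\ge1}\P(A_n\mid\cE)=\P(T^{\{Lw,-Lw\}}=\infty)\le1-(1-\rho)^2=\rho(2-\rho).
\]
Since $\P(A_1\mid\cE)=1$, this gives
\begin{equation}\label{eq:later}
\sum_{n\ge2}\P(A_n\mid\cE)\le1-\rho.
\end{equation}

On $\cE\cap A_n$ with $n\ge2$, the first trial has already failed, so $D_n(Lw,1)=\varnothing$ and $Y_n\in D_n(-Lw,1)$. The latter set is independent of $\cG_1$, and \eqref{eq:tail} holds conditionally on $\cG_1$. Thus the estimate \eqref{eq:holder} applies under $\P(\cdot\mid\cE)$, with $Y_n+Lw$ in place of $Y_n$. Using $\theta r\le e^{\theta r}$, we get
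\begin{equation}\label{eq:near}
\sum_{n\ge2}\E\big[\|Y_n+Lw\|;A_n\mid\cE\big]\le M/\theta.
\end{equation}

Finally, $Y_n\cdot w\ge-L-\|Y_n+Lw\|$. Inserting \eqref{eq:later} and \eqref{eq:near} into \eqref{eq:a} yields
\[
a\ge\P(\cE)\big(L-(1-\rho)L-M/\theta\big)=\P(\cE)\,(\rho L-M/\theta).
\]
By Lemma \ref{lem:E}, this is positive for any $L>M/(\theta\rho)$.
\end{proof}

\end{document}
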